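\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PN}{P(\N)}
\newcommand{\roth}{P_\infty(\N)}
\newcommand{\Tau}{\mathrm{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\BL}{\B_\Lambda}
\newcommand{\BO}{\B_\Omega}
\newcommand{\BT}{\B_\Tau}
\newcommand{\BG}{\B_\Gamma}
\newcommand{\CL}{C_\Lambda}
\newcommand{\CO}{C_\Omega}
\newcommand{\CT}{C_\Tau}
\newcommand{\CG}{C_\Gamma}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\Split}{\mathsf{Split}}
\newcommand{\sone}{\mathsf{S}_1}
\newcommand{\cov}{\mathsf{cov}}
\newcommand{\add}{\mathsf{add}}
\newcommand{\as}{\subseteq^*}
\newcommand{\sbst}{\subseteq}
\newcommand{\sm}{\setminus}
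\newcommand{\x}{\times}
\newcommand{\yes}{$\bullet$}
\newcommand{\no}{$\circ$}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}

\title{The complete classification of splittability properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We complete the classification of Scheepers' properties $\Split(\fU,\fV)$ for large covers, $\omega$-covers, $\tau$-covers, and $\gamma$-covers of sets of reals. In the first part we prove, in ZFC, that if every $\omega$-cover of a set of reals contains a $\tau$-cover, then all of its $\tau$-covers and all of its large covers can be split. Thus $\Split(\Omega,\Tau)=\binom{\Omega}{\Tau}$, and this property implies $\Split(\Lambda,\Lambda)$. No further relation is provable, even among intersections and unions of the properties: if $\fp=\fc$, then all thirteen remaining combinations occur, for open, clopen, and Borel covers at once.

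In the second part we prove, in ZFC, that every nonempty subset of the Cantor space is a continuous image of the square of a set satisfying $\Split(\Omega,\Omega)$ and $\Split(\Tau,\Gamma)$. We also settle the other problems of Tsaban on powers and products of splittability properties.
\end{abstract}

\keywords{$\omega$-cover, $\tau$-cover, $\gamma$-cover, splitting, ultrafilter, $P$-point, block sequence, powers, products}
\subjclass[2020]{03E05, 03E17, 54D20, 54D80}

\maketitle

\section{Introduction and basic facts}

A \emph{set of reals} is an infinite space $X$ that embeds in $\R$. Covers of $X$ are not allowed to have $X$ as a member, and ``almost all'' means ``all but finitely many''. A cover of $X$ is:
\begin{enumerate}
\item \emph{large} if every point lies in infinitely many of its members;
\item an \emph{$\omega$-cover} if every finite subset of $X$ is included in one of its members;
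\item a \emph{$\tau$-cover} if it is large and, of any two points, one lies in almost all members that contain the other;
\item a \emph{$\gamma$-cover} if it is infinite and every point lies in almost all of its members.
\end{enumerate}
The families of open covers of these kinds are $\Lambda\supseteq\Omega\supseteq\Tau\supseteq\Gamma$. We write $\BL,\BO,\BT,\BG$ for the countable Borel ones and $\CL,\CO,\CT,\CG$ for the clopen ones, and refer to the open, Borel, and clopen \emph{cases}. In the clopen case, $X$ is assumed to be zero-dimensional. All covers may be assumed countable \cite[Section 1]{split}.

The space $X$ satisfies $\binom{\fU}{\fV}$ if each member of $\fU$ includes a member of $\fV$. It satisfies $\Split(\fU,\fV)$ if each member of $\fU$ includes two disjoint members of $\fV$. For each of these properties, the Borel version implies the open one, and the open version implies the clopen one.

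Scheepers \cite{coc1} introduced $\Split(\fU,\fV)$ and showed that the properties of Hurewicz and of Rothberger each imply $\Split(\Lambda,\Lambda)$. Just, Miller, Scheepers, and Szeptycki \cite{coc2} connected splittability with reaping families and ultrafilters. Just and Tanner \cite{JT} showed that $\Split(\Omega,\Omega)$ does not imply $\Split(\Lambda,\Lambda)$. Tsaban \cite{split} reduced the nontrivial properties to the seven in Figure \ref{diagram}, with the implications drawn there as single arrows. He also observed that $\Split(\Omega,\Gamma)$ is the $\gamma$-property $\binom{\Omega}{\Gamma}$ of Gerlits and Nagy \cite{GN}, that $\Split(\Tau,\Gamma)=\binom{\Tau}{\Gamma}$, and that
\begin{align}
\Split(\Omega,\Tau)&=\tbinom{\Omega}{\Tau}\cap\Split(\Tau,\Tau),\label{cancel1}\\
\Split(\Omega,\Gamma)&=\Split(\Omega,\Tau)\cap\Split(\Tau,\Gamma).\label{cancel2}
\end{align}

\begin{figure}[ht]
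$$\xymatrix@R=16pt{
\Split(\Lambda,\Lambda)\ar[r] & \Split(\Omega,\Lambda)\ar[r] & \Split(\Tau,\Tau)\\
 & \Split(\Omega,\Omega)\ar[u] & \\
 & \Split(\Omega,\Tau)\ar[u]\ar@{=>}[uul] & \\
\Split(\Omega,\Gamma)\ar[uuu]\ar[ur]\ar[rr] & & \Split(\Tau,\Gamma)\ar[uuu]
}$$
\caption{The final diagram. The double arrow is new.}\label{diagram}
\end{figure}

Tsaban's classification left open whether $\Split(\Omega,\Tau)$ implies $\Split(\Tau,\Gamma)$ and, if not, whether it implies $\Split(\Lambda,\Lambda)$ \cite[Problem 5.9]{split}. Both questions are repeated in the survey \cite{OPIT}. The strongest consequence of $\binom{\Omega}{\Tau}$ recorded there is the selection principle $\mathsf{S}_{\mathrm{fin}}(\Gamma,\Tau)$ \cite{tautau}. Among the later results on splittability is Zdomskyy's theorem that $\Split(\Lambda,\Lambda)$ is the Hurewicz property when $\mathfrak{u}<\mathfrak{g}$ \cite{SF1}.

Our first theorem answers the second question positively. It shows in addition that the splitting requirement in \eqref{cancel1} is redundant.

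\begin{thm}\label{mainA}
In each of the three cases, $\binom{\Omega}{\Tau}$ implies $\Split(\Tau,\Tau)$ and $\Split(\Lambda,\Lambda)$. In particular, $\Split(\Omega,\Tau)=\binom{\Omega}{\Tau}$, and $\Split(\Omega,\Tau)$ implies $\Split(\Lambda,\Lambda)$.
\end{thm}

Borrowing a term from \cite{OPIT}, call a collection of the seven properties a \emph{setting} if it is closed under the arrows of Figure \ref{diagram} and under \eqref{cancel2}. There are thirteen settings.

\begin{thm}\label{mainB}
Assume $\fp=\fc$. For each setting there is a zero-dimensional set of reals that has the Borel version of every property in the setting, and does not have the clopen version of any of the other properties.
\end{thm}

Thus, in each of the three cases, every provable relation among the seven properties follows from Figure \ref{diagram} and \eqref{cancel2}. In particular, the answer to the first question is negative when $\fp=\fc$. These two theorems occupy Part 1.

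Part 2 concerns preservation. Its main result needs no hypothesis beyond ZFC.

\begin{thm}\label{mainC}
Every nonempty subset of the Cantor space is a continuous image of $X^2$, for some zero-dimensional set of reals $X$ satisfying $\Split(\BO,\BO)$ and $\Split(\BT,\BG)$.
\end{thm}

We use it, together with Part 1, to prove Conjecture 8.7 of \cite{split} on products and to solve Problem 8.8 there on powers.

\subsection*{Combinatorial terminology}
We identify $\PN$ with the Cantor space, and $m\in\N$ with $\{0,\dots,m-1\}$. The subspace of infinite sets is $\roth$, and $a\as b$ means that $a\sm b$ is finite. Let $Y\sbst\PN$.

The family $Y$ is \emph{centered} if each of its finite subfamilies has infinite intersection. It is a \emph{chain} if its members are infinite and any two of them are $\as$-comparable. A \emph{pseudo-intersection} of $Y$ is an infinite set $a$ with $a\as y$ for all $y\in Y$. A \emph{restriction} of $Y$ is a family $\{y\cap S:y\in Y\}$. A set $d$ \emph{splits} $y$ if $y\cap d$ and $y\sm d$ are infinite, and a family of infinite sets is \emph{reaping} if no set splits all of its members.

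A set $d$ is \emph{positive} for $Y$ if $Y\cup\{d\}$ is centered. We say that $Y$ \emph{generates an ultrafilter} if it is centered and the filter generated by $Y$ and the cofinite sets is an ultrafilter. Every set that is positive for $Y$ then belongs to this ultrafilter. A centered reaping family is a base for an ultrafilter, and the reaping chains are the simple $P$-point bases of \cite{split}.

A map $\Phi\colon X\to\PN$ is \emph{admissible} if all sets $\{x:n\in\Phi(x)\}$ are open, Borel, or clopen, according to the case. In the last two cases, this means that $\Phi$ is Borel or continuous, respectively. The Borel and clopen cases of the next lemma are in \cite[Section 3]{split}, partly following \cite{coc2,Reclaw,tau,tautau}. We include the argument because we need the open case too.

\begin{lem}\label{dictionary}
In each of the three cases, a property in the table below holds for $X$ if, and only if, for every admissible map $\Phi$, the hypothesis on $\Phi[X]$ implies the conclusion.
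\begin{center}
\begin{tabular}{lll}
Property & Hypothesis & Conclusion\\ \hline
$\Split(\Omega,\Lambda)$ & centered & not reaping\\
$\Split(\Omega,\Omega)$ & centered & does not generate an ultrafilter\\
$\binom{\Omega}{\Tau}$ & centered & some restriction is a chain\\
$\Split(\Omega,\Gamma)$ & centered & has a pseudo-intersection\\
$\Split(\Tau,\Tau)$ & a chain & not reaping\\
$\Split(\Tau,\Gamma)$ & a chain & has a pseudo-intersection
\end{tabular}
\end{center}
Moreover, if no admissible image of $X$ in $\roth$ is reaping, then $X$ satisfies $\Split(\Lambda,\Lambda)$.
\end{lem}

\begin{proof}
Given a cover $\{U_n:n\in\N\}$, enumerated without repetitions, let $\Phi(x)=\{n:x\in U_n\}$. Each conclusion about $\Phi[X]$ translates directly into the existence of the required subcovers.

Conversely, let $\Phi$ be admissible with centered image, and put $U_n=\{x:n\in\Phi(x)\}$. If $U_n=X$ for infinitely many $n$, then $\Phi[X]$ has a pseudo-intersection, and all the conclusions follow. Otherwise, discard the indices with $U_n=X$, and keep one index for each remaining set. This gives an $\omega$-cover, which is a $\tau$-cover if $\Phi[X]$ is a chain. The index sets of the subcovers supplied by the property witness the conclusion.
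\end{proof}

We may of course replace the index set $\N$ by any countably infinite set. A Borel map from a subspace of a Polish space into a Polish space extends to a Borel map on the whole space \cite[12.2]{Kechris}, and we use this without comment. The topological sum of $X$ and $Y$ is $X\oplus Y$. The following facts are from \cite[Proposition 7.1, Section 6, and Proposition 4.1]{split}.

\begin{lem}\label{known}
~\begin{enumerate}
\item The properties in Figure \ref{diagram} pass to continuous images and to clopen subsets, in all three cases.
\item $\Split(\BO,\BL)$, $\Split(\BT,\BT)$, and $\Split(\BT,\BG)$ are preserved by finite unions.
\item Analytic sets satisfy $\Split(\BO,\BO)$ and $\Split(\BT,\BG)$.
\end{enumerate}
\end{lem}

For cardinal characteristics, see \cite{Blass}. The meager ideal is $\M$. The hypothesis $\fp=\fc$ says that centered families of cardinality less than $\fc$ have pseudo-intersections. It implies that $\fc$ is regular, that $\add(\M)=\cov(\M)=\fc$, and that $2^\kappa\le\fc$ for $\kappa<\fc$.

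\begin{lem}\label{analytic}
If a centered family is a union of fewer than $\cov(\M)$ analytic sets, then none of its subfamilies generates an ultrafilter.
\end{lem}

\begin{proof}
The filter generated by the family and the cofinite sets is a union of fewer than $\cov(\M)$ analytic filters containing the cofinite sets. Each of these is meager. But an ultrafilter and its image under complementation together cover $\PN$.
\end{proof}

\part{Classification}

\section{A new implication}

In this section we prove Theorem \ref{mainA}. The first two lemmas hold in all three cases. They adapt the proof in \cite{tautau} that $\binom{\Omega}{\Tau}$ implies $\mathsf{S}_{\mathrm{fin}}(\Gamma,\Tau)$.

\begin{lem}\label{select}
Assume that $X$ satisfies $\binom{\Omega}{\Tau}$. For each $n$, let $U_n\ne X$ be the union of an increasing sequence $(U_{n,m})_{m\in\N}$ of open (respectively, Borel or clopen) sets. Assume that each finite subset of $X$ is included in some $U_n$. Then one of the following holds.
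\begin{enumerate}
\item There is $f\in\N^\N$ such that each finite subset of $X$ is included in $U_{n,f(n)}$ for infinitely many $n$.
\item Some of the sets $U_n$ form a strictly increasing sequence with union $X$.
\end{enumerate}
\end{lem}

\begin{proof}
The sets $\Phi(x)=\{(n,m):x\in U_{n,m}\}$ form a centered family. Choose $S\sbst\N\x\N$ such that the restriction of this family to $S$ is a chain. Let $S_0$ be the union of the finite columns $S\cap(\{n\}\x\N)$, and let $S_1=S\sm S_0$. One of the restrictions to $S_0$ and $S_1$ is centered.

If it is the first, then (1) holds whenever $f(n)\ge m$ for all $(n,m)\in S_0$. Suppose it is the second, and let $e$ be the set of $n$ whose column is infinite. The sets $U_n$, $n\in e$, cover $X$. They are linearly ordered by inclusion: if $n,k\in e$, $x\in U_n\sm U_k$, and $x'\in U_k\sm U_n$, then columns $n$ and $k$ show that $\Phi(x)\cap S$ and $\Phi(x')\cap S$ are incomparable. None of these sets is $X$, so there is no largest one, and (2) follows.
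\end{proof}

\begin{lem}\label{intervals}
Assume that $X$ satisfies $\binom{\Omega}{\Tau}$ and $\Phi\colon X\to\roth$ is admissible. There are pairwise disjoint finite intervals $J_i$, $i\in\N$, such that for each finite $F\sbst X$ there are infinitely many $i$ with $|\Phi(x)\cap J_i|\ge2$ for all $x\in F$.
\end{lem}

\begin{proof}
Choose pairwise disjoint nonempty sets $W_n\sbst X$: singletons in the open and Borel cases, and clopen sets in the clopen case. Put
$$U_{n,m}=\{x:|\Phi(x)\cap[n,m)|\ge2\}\sm W_n.$$
The unions $U_n=X\sm W_n$ are pairwise incomparable, so Lemma \ref{select} gives a function $f$ as in (1).

Choose $0=k_0<k_1<\cdots$ with $f(n)\le k_{j+1}$ for all $n<k_j$. If $n\in[k_j,k_{j+1})$, then $[n,f(n))\sbst[k_j,k_{j+2})$. Hence the intervals $[k_j,k_{j+2})$ have the required property, except for being disjoint. Either those with even $j$ or those with odd $j$ have it too, for otherwise the union of two finite counterexamples would be a counterexample for all $j$.
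\end{proof}

The next lemma is the main point. It enlarges the members of a reaping chain, continuously, so that they cannot be linearly ordered on any set.

\begin{lem}\label{fill}
Let $Y$ be a reaping chain, and let $J_i$, $i\in\N$, be pairwise disjoint finite intervals such that each $y\in Y$ has at least two elements in infinitely many $J_i$. For $y\sbst\N$, let $h(y)$ be the union of the intervals $[p_i,q_i]$, where $|y\cap J_i|\ge2$ and $p_i<q_i$ are the two least elements of $y\cap J_i$. Put
$$y^+=y\cup h(y).$$
Then no restriction of $\{y^+:y\in Y\}$ is a chain.
\end{lem}

\begin{proof}
Let $U$ be the ultrafilter with base $Y$. We first show:
\begin{equation}\label{deeper}
\text{for each $y\in Y$ there is $y'\in Y$ with $y'\as y$ and $h(y)\cap h(y')$ finite.}
\end{equation}
Every member of $U$ has at least two elements in infinitely many $J_i$. Thus neither the set of the points $p_i$ of $y$ nor the set of the points $q_i$ of $y$ is in $U$. Choose $y'\in Y$ with $y'\as y$ that is almost disjoint from both. For almost all $i$ for which $q_i$ is defined, all elements of $y'\cap J_i$ are larger than $q_i$. This proves \eqref{deeper}.

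Now let $S$ be such that $y^+\cap S$ is infinite for all $y\in Y$. We claim that there is $e\in U$ such that
\begin{equation}\label{outside}
(h(y)\cap S)\sm e\text{ is infinite whenever $y\in Y$ and $y\as e$.}
\end{equation}
If $S\notin U$, take $e=\N\sm S$. For $y\as e$ the set $y\cap S$ is finite, so $h(y)\cap S$ is infinite. If $S\in U$, divide $S$ into its elements in even and in odd positions, and let $e$ be the part that is in $U$. Between any two elements of $e$ lies an element of $S\sm e$. For $y\in Y$ with $y\as e$, infinitely many of the intervals $[p_i,q_i]$ have both endpoints in $e$, and \eqref{outside} follows.

Choose $y\in Y$ with $y\as e$, and then $y'$ as in \eqref{deeper}. On $S\sm e$, the sets $y^+$ and $(y')^+$ agree modulo finite sets with $h(y)$ and $h(y')$. By \eqref{deeper} and \eqref{outside}, they are infinite and almost disjoint there. Hence $y^+\cap S$ and $(y')^+\cap S$ are incomparable.
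\end{proof}

\begin{proof}[Proof of Theorem \ref{mainA}]
Assume that $X$ satisfies $\binom{\Omega}{\Tau}$. To prove $\Split(\Tau,\Tau)$, suppose that $\Phi$ is admissible and $\Phi[X]$ is a reaping chain.

Consider first the Borel and clopen cases. Take intervals $J_i$ as in Lemma \ref{intervals}. The map $y\mapsto y^+$ is continuous, so $x\mapsto\Phi(x)^+$ is admissible. Its image is centered because $\Phi(x)\sbst\Phi(x)^+$. By Lemma \ref{fill}, no restriction of this image is a chain, a contradiction.

In the open case $x\mapsto\Phi(x)^+$ need not be admissible, and we reduce to the clopen case. The property $\binom{\Omega}{\Tau}$ passes to closed subsets and fails for $[0,1]$ \cite[Corollary 4.2]{split}. Thus $X$ contains no interval, and is zero-dimensional. Write $U_n=\{x:n\in\Phi(x)\}$ as an increasing union of clopen sets $U_{n,m}$. A reaping family has no pseudo-intersection. Therefore only finitely many $U_n$ equal $X$, and we discard them. For the same reason, alternative (2) of Lemma \ref{select} is impossible.

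Let $f$ be as in alternative (1). The map $\Phi'(x)=\{n:x\in U_{n,f(n)}\}$ is continuous and has a centered image, so there is $S$ such that the sets $\Phi'(x)\cap S$ form a chain. This chain is reaping, since $\Phi'(x)\cap S$ is an infinite subset of $\Phi(x)$ for each $x$. This contradicts the clopen case.

By \eqref{cancel1}, $X$ now satisfies $\Split(\Omega,\Tau)$, and hence $\Split(\Omega,\Lambda)$. To prove $\Split(\Lambda,\Lambda)$, let $\Phi\colon X\to\roth$ be any admissible map, and take intervals $J_i$ as in Lemma \ref{intervals}. The map
$$\Psi(x)=\{i:\Phi(x)\cap J_i\ne\emptyset\}$$
is admissible and has a centered image. By $\Split(\Omega,\Lambda)$, some set $e$ splits every $\Psi(x)$. Then $\bigcup_{i\in e}J_i$ splits every $\Phi(x)$.
\end{proof}

\section{A special chain}

Throughout this section we assume $\fp=\fc$. Recall that $X$ satisfies $\sone(\B,\B)$ if, from each sequence of countable Borel covers of $X$, one can choose one member of each cover so that the chosen sets cover $X$.

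\begin{thm}\label{chain}
There is a chain $Y\sbst\roth$ such that:
\begin{enumerate}
\item $Y$ has no pseudo-intersection;
\item $Y$ satisfies $\sone(\B,\B)$;
\item $Y$ satisfies $\binom{\BO}{\BT}$; and
\item if $\Phi\colon\PN\to\PN$ is Borel and $\cK\sbst\PN$ is a union of fewer than $\fc$ analytic sets, then $\Phi[Y]\cup\cK$ does not generate an ultrafilter.
\end{enumerate}
\end{thm}

The construction follows a decreasing sequence of block sequences, as in Blass's construction of ordered-union ultrafilters \cite{BlassU}. Such sequences, combined with Hindman's theorem, were recently used to construct weak $\lambda$-sets \cite{OL,CRR}. The fusion in Lemma \ref{taulemma} is of the kind used in \cite{OL}, and the use of finite modifications goes back to Galvin and Miller \cite{GM}.

A \emph{block sequence} is a sequence $B=(b_j)_{j\in\N}$ of nonempty finite subsets of $\N$ with $\max b_j<\min b_{j+1}$. The numbers $\min b_j$ are its \emph{cuts}. Write $C\le B$ if all blocks of $C$ are unions of blocks of $B$, and $C\le^*B$ if almost all are. Let $I(B)$ be the set of unions of infinitely many blocks of $B$, and let $[B]$ be the set of finite modifications of members of $I(B)$. The set $[B]$ is Borel, and $C\le^*B$ implies $[C]\sbst[B]$.

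We need the following theorem. The space of block sequences carries the product topology, where the set of finite subsets of $\N$ is discrete.

\begin{thm}[Milliken \cite{Milliken}; see also \cite{Tod}]\label{milliken}
For each block sequence $B$ and each Borel coloring of the block sequences $\le B$ with finitely many colors, there is $C\le B$ such that all block sequences $\le C$ have the same color.
\end{thm}

A \emph{condition} is a pair $(Q,B)$, where $Q$ is a chain of cardinality less than $\fc$, $B$ is a block sequence, and $\bigcup B$ is a pseudo-intersection of $Q$. A \emph{continuation} of $(Q,B)$ is a chain $Y$ with $Q\sbst Y\sbst Q\cup[B]$. The union of $Q$ with any chain in $[B]$ is a continuation. A condition $(Q',B')$ \emph{extends} $(Q,B)$ if $B'\le^*B$ and $Q'$ is a continuation of $(Q,B)$. In this case, continuations of $(Q',B')$ are continuations of $(Q,B)$. A condition \emph{secures} an assertion about $Y$ if the assertion holds for all of its continuations $Y$.

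\begin{lem}\label{limit}
Every sequence of fewer than $\fc$ conditions, each extending the earlier ones, has a common extension.
\end{lem}

\begin{proof}
Let the conditions be $(Q_\alpha,B_\alpha)$. Let $E_{\alpha,k}$ be the set of nonempty finite unions of blocks of $B_\alpha$ that lie above $k$. These sets form a centered family of subsets of a countable set. A pseudo-intersection of this family has members with arbitrarily large minima, so it includes a block sequence $B$. Then $B\le^*B_\alpha$ for all $\alpha$, and $(\bigcup_\alpha Q_\alpha,B)$ is as required.
\end{proof}

\begin{lem}\label{continuity}
For each block sequence $B$ and each Borel map $\Psi\colon\PN\to\N^\N$, there is $C\le B$ with the following property. For each cut $m$ of $C$ and each $k$, there is a cut $m'>m$ of $C$ such that
$$\Psi(y)\upharpoonright k=\Psi\Bigl((y\cap m)\cup\bigl(\textstyle\bigcup C\sm m\bigr)\Bigr)\upharpoonright k$$
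whenever $y\sm m\in I(C)$ and $y\supseteq\bigcup C\cap[m,m')$.
\end{lem}

\begin{proof}
Write $B=(b_j)_{j\in\N}$. The countably many maps $a\mapsto\Psi(s\cup\bigcup_{j\in a}b_j)$, for finite $s\sbst\N$, are all continuous on some comeager set $G\sbst\PN$. Choose successive finite intervals $I_l$ and nonempty sets $u_l\sbst I_l$ such that $a\in G$ whenever $a\cap I_l=u_l$ for infinitely many $l$. This is the standard description of comeager sets \cite{Blass}.

Let the blocks of $C$ be the sets $\bigcup_{j\in u_l}b_j$. Then $z\mapsto\Psi(s\cup z)$ is continuous on $I(C)$ for each finite $s$. Apply continuity at the point $\bigcup C\sm m$, for the finitely many $s\sbst m$.
\end{proof}

\begin{lem}\label{rothlemma}
Let $\Psi\colon\PN\to\N^\N$ be Borel. Every condition has an extension securing that some $g\in\N^\N$ agrees with each member of $\Psi[Y]$ in at least one place.
\end{lem}

\begin{proof}
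Given $(Q,B)$, take $C\le B$ as in Lemma \ref{continuity}. As $|Q|<\cov(\M)$, we can define $g$ on the even numbers so that it agrees somewhere with each member of $\Psi[Q]$.

Define cuts $m_0<m_1<\cdots$ of $C$ as follows. Given $m_j$, assign to each $s\sbst m_j$ a new odd number $k$, and set $g(k)=\Psi(s\cup(\bigcup C\sm m_j))(k)$. Obtain $m_{j+1}$ from Lemma \ref{continuity}, applied to $m_j$ and a number larger than all these $k$. The remaining values of $g$ are arbitrary.

Let $T$ have blocks $t_j=\bigcup C\cap[m_j,m_{j+1})$. For each $y\in[T]$ there is $j$ with $t_j\sbst y$ and $y\sm m_j\in I(C)$. Then $\Psi(y)$ and $g$ agree at the number assigned to $y\cap m_j$ at step $j$. Thus $(Q,T)$ is as required.
\end{proof}

\begin{lem}\label{taulemma}
Let $\Phi\colon\PN\to\PN$ be Borel. Every condition has an extension securing that, if $\Phi[Y]$ is centered, then some restriction of $\Phi[Y]$ is a chain.
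\end{lem}

\begin{proof}
Given $(Q,B)$, apply Lemma \ref{continuity} to $\Phi$, regarding sets as characteristic functions, to get $C\le B$. Let $Q'$ consist of $Q$ and all finite modifications of $\bigcup C$. If $\Phi[Q']$ is not centered, then $(Q',C)$ is as required. Otherwise, let $e$ be a pseudo-intersection of $\Phi[Q']$.

Choose cuts $m_0<m_1<\cdots$ of $C$ and elements $n_0<n_1<\cdots$ of $e$ as follows. Given $m_j$, take $n_j$ in $\Phi(s\cup(\bigcup C\sm m_j))$ for all $s\sbst m_j$. This is possible since these finitely many arguments are in $Q'$. Obtain $m_{j+1}$ from Lemma \ref{continuity}, applied to $m_j$ and $n_j+1$. Let $T$ have blocks $t_j=\bigcup C\cap[m_j,m_{j+1})$. Then:
\begin{equation}\label{on}
\text{if $y\in[T]$, then $n_j\in\Phi(y)$ for almost all $j$ with $t_j\sbst y$.}
\end{equation}

We next control the blocks that $y$ omits. For a nonempty finite union $c$ of blocks of $T$, let $n(c)=n_j$, where $t_j$ is the first block in $c$. For a finite set $s$, color each block sequence $(c_0,c_1,c_2,\dots)\le T$ by the truth value $\chi_s$ of
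$$n(c_1)\in\Phi(s\cup c_0\cup c_2\cup c_3\cup\cdots).$$
This coloring is Borel. Let $T_0=T$. Given $T_k$, let $d_k$ be its first block. Apply Theorem \ref{milliken} to the rest of $T_k$, to get $T_{k+1}$ such that, for each $s\sbst[0,\max d_k]$, the coloring $\chi_s$ is constant on the block sequences $\le T_{k+1}$. Put $D=(d_k)_{k\in\N}$. The numbers $n(d_k)$ are strictly increasing.

Let $y\in[D]$ and $a(y)=\{i:d_i\sbst y\}$. Choose $k$ with $y\sm[0,\max d_k]\in I(D)$, and let $s=y\cap[0,\max d_k]$. Suppose that $i\notin a(y)$ is so large that $a(y)$ meets $(k,i)$. Let $c_0$ be the union of the blocks $d_l$ with $l\in a(y)\cap(k,i)$, let $c_1=d_i$, and let $c_2,c_3,\dots$ be the blocks $d_l$ with $l\in a(y)$ and $l>i$. This block sequence is $\le T_{k+1}$, and $y=s\cup c_0\cup c_2\cup c_3\cup\cdots$. Hence the truth value of $n(d_i)\in\Phi(y)$ is the same for all such $i$. Together with \eqref{on}, this shows that
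$$\{i:n(d_i)\in\Phi(y)\}$$
is either cofinite or a finite modification of $a(y)$. For $y\in Q'$ this set is cofinite, by the choice of $e$.

If $Y$ is a continuation of $(Q',D)$, then the sets $a(y)$, $y\in Y\cap[D]$, form a chain. It follows that the restriction of $\Phi[Y]$ to $\{n(d_i):i\in\N\}$ is a chain.
\end{proof}

\begin{lem}\label{ultralemma}
Let $\Phi$ and $\cK$ be as in Theorem \ref{chain}(4). Every condition has an extension securing that $\Phi[Y]\cup\cK$ does not generate an ultrafilter.
\end{lem}

\begin{proof}
Given $(Q,B)$, call a finite set $G\sbst[B]$ \emph{bad} if $\Phi[Q\cup G]\cup\cK$ is not centered. If there are no bad sets, then $\Phi[Q\cup[B]]\cup\cK$ is centered, and $(Q,B)$ is as required by Lemma \ref{analytic}. If some bad set $G$ is a chain, possibly empty, take $(Q\cup G,B')$, where $B'$ consists of the blocks of $B$ that are included in every member of $G$.

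Assume now that there are bad sets, but none of them is a chain. We find a bad set $G$ and $B'\le B$ such that
\begin{equation}\label{notbad}
\{g\}\cup H\text{ is not bad, for all $g\in G$ and all finite chains $H\sbst[B']$.}
\end{equation}
If some bad set $G$ has infinite intersection, let $B'$ consist of the infinitely many blocks of $B$ included in $\bigcap G$. Then each set $\{g\}\cup H$ is a chain, so it is not bad. Otherwise, take any bad set $G$, and choose $B'\le B$ each of whose blocks meets every member of $G$. Then each set $\{g\}\cup H$ has infinite intersection, so again it is not bad.

Let $Y$ be a continuation of $(Q,B')$. By \eqref{notbad}, each $\Phi(g)$, $g\in G$, is positive for $\Phi[Y]\cup\cK$. If this family generated an ultrafilter, then all these sets would belong to the ultrafilter, and $G$ would not be bad.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chain}]
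For each infinite $z\sbst\N$, every condition $(Q,B)$ has an extension securing that $z$ is not a pseudo-intersection of $Y$. Indeed, let $B'$ consist of the even or of the odd blocks of $B$, so that $z\not\as\bigcup B'$, and take $(Q\cup\{\bigcup B'\},B')$.

There are only $\fc$ sets $z$, Borel maps, and families $\cK$. Start with $Q=\emptyset$ and the sequence of singletons. Using Lemma \ref{limit} at limit stages, construct successive extensions $(Q_\alpha,B_\alpha)$, $\alpha<\fc$, that secure all instances of the assertion above and of Lemmas \ref{rothlemma}, \ref{taulemma}, and \ref{ultralemma}. The chain $Y=\bigcup_{\alpha<\fc}Q_\alpha$ is a continuation of each of these conditions. This gives (1) and (4), and also (3) by Lemma \ref{dictionary}. For (2), given Borel covers $\{U^k_l:l\in\N\}$, $k\in\N$, apply the assertion of Lemma \ref{rothlemma} to $\Psi(y)(k)=\min\{l:y\in U^k_l\}$.
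\end{proof}

\section{The thirteen settings}

We need three more sets, all satisfying $\Split(\BT,\BG)$. This property will be obtained from the following lemma, which holds in ZFC.

\begin{lem}\label{pairs}
Let $P\sbst\PN$ be Borel, $Z\sbst P$, and $\Phi\colon\PN\to\PN$ a Borel map such that $\Phi[Z]$ is a chain with no pseudo-intersection. Let $R\sbst\PN^2$ be a $G_\delta$ set including $Z^2$. Then there is $(x,x')\in R\cap P^2$ such that $\Phi(x)$ and $\Phi(x')$ are $\as$-incomparable.
\end{lem}

\begin{proof}
Give $P$ a finer Polish topology in which $\Phi$ is continuous \cite[Section 13]{Kechris}. Call $A\sbst Z$ \emph{bounded} if there is $z\in Z$ with $\Phi(z)\as\Phi(x)$ for all $x\in A$. No countable subfamily of $\Phi[Z]$ is coinitial, since it would have a pseudo-intersection. Hence the bounded sets form a $\sigma$-ideal that does not contain $Z$. Remove from $Z$ all bounded relatively open sets. The remainder $Z'$ is nonempty, and its nonempty relatively open subsets are unbounded. Let $P'$ be its closure in $P$.

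For each $k$, the set of $(x,x')\in(P')^2$ such that $\Phi(x)\sm\Phi(x')$ has an element above $k$ is open. It is also dense. Given nonempty open sets $O,O'\sbst P'$, pick $x\in O\cap Z'$. As $O'\cap Z'$ is unbounded, it has a point $x'$ with $\Phi(x)\not\as\Phi(x')$. The same holds with the coordinates exchanged. Finally, $R\cap(P')^2$ is a dense $G_\delta$ subset of $(P')^2$. Apply the Baire category theorem.
\end{proof}

A \emph{$\fc$-Luzin set} is a set of cardinality $\fc$ that meets each meager set in fewer than $\fc$ points. The set $Z_1$ below is a refinement of the one in \cite[Theorem 5.7]{split}. As there, we use a lemma of Shelah \cite[Lemma 5.8]{split}: if $U$ is a nonprincipal ultrafilter, $a\in U$, and $M$ is meager, then there are $x,x'\in U\sm M$ with $x\cap x'\sbst a$.

\begin{prop}\label{three}
Assume $\fp=\fc$, and let $Y$ be as in Theorem \ref{chain}. There are sets $Z_0,Z_1,Z_2\sbst\roth$, each satisfying $\Split(\BT,\BG)$, such that:
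\begin{enumerate}
\item $Z_0$ is a $\fc$-Luzin set, and $Z_0\oplus Y$ satisfies $\Split(\BO,\BO)$;
\item $Z_1$ is a $\fc$-Luzin set that generates an ultrafilter; and
\item $Z_2$ is centered and reaping.
\end{enumerate}
\end{prop}

\begin{proof}
Enumerate, with indices $\alpha<\fc$, the subsets $d_\alpha$ of $\N$, the Borel maps $\Phi_\alpha\colon\PN\to\PN$, and the pairs $(\Psi_\alpha,\Psi'_\alpha)$ of such maps. Each of the three sets is the union of an increasing sequence $(Q_\alpha)_{\alpha<\fc}$, with $Q_0=\emptyset$ and unions at limit stages. At stage $\alpha$ we add finitely many points of a Borel set $P_\alpha$, and the sets $P_\alpha$ decrease.

For $Z_0$ and $Z_1$, use $\add(\M)=\fc$ to choose decreasing dense $G_\delta$ sets $P_\alpha\sbst\roth$ such that every meager set is disjoint from one of them. Then $Z_0$ and $Z_1$ meet each meager set in fewer than $\fc$ points.

\emph{The set $Z_0$.} At stage $\alpha$, add a new point of $P_\alpha$. If there are $x,x'\in P_\alpha$ with incomparable $\Phi_\alpha$-values, add such a pair. If there is a finite $G\sbst P_\alpha$ such that $\Psi_\alpha[Y]\cup\Psi'_\alpha[Q_\alpha\cup G]$ is not centered, add such a set $G$.

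Suppose that $\Psi_\alpha[Y]\cup\Psi'_\alpha[Z_0]$ is centered. Then no such $G$ existed at stage $\alpha$, so $\Psi_\alpha[Y]\cup\Psi'_\alpha[Q_\alpha\cup P_\alpha]$ is centered. By Theorem \ref{chain}(4), this larger family does not generate an ultrafilter. Hence neither does the smaller one, and (1) follows.

\emph{The sets $Z_1$ and $Z_2$.} Here we also construct a $\as$-decreasing sequence of infinite sets $a_\alpha$, where $a_\alpha$ is a pseudo-intersection of $Q_\alpha$. At limit stages, take a pseudo-intersection of the earlier terms. For $Z_2$, let $P_\alpha=\{x\in\roth:x\as a_\alpha\}$. Stage $\alpha$ has two steps.
\begin{enumerate}
\item[(i)] If there are $x,x'\in P_\alpha$ with incomparable $\Phi_\alpha$-values and with $x\cap x'\cap a_\alpha$ infinite, add such a pair and put $a=x\cap x'\cap a_\alpha$. Otherwise put $a=a_\alpha$.
\item[(ii)] Choose an infinite $a'\sbst a$ that is included in $d_\alpha$ or in its complement. Add points $x,x'\in P_\alpha$ such that $x\cap x'$ is an infinite subset of $a'$, and put $a_{\alpha+1}=x\cap x'$. For $Z_1$, these points are provided by Shelah's lemma. For $Z_2$, take $x=x'=a'$.
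\end{enumerate}
Both sets are centered. By (ii), $Z_2$ is reaping and $Z_1$ generates an ultrafilter. In particular $Z_1$ has no pseudo-intersection, so $|Z_1|=\fc$.

\emph{The property $\Split(\BT,\BG)$.} Let $Z$ be any of the three sets, and suppose that $\Phi_\alpha[Z]$ is a chain with no pseudo-intersection. As $|Q_\alpha|<\fp$, the subchain $\Phi_\alpha[Q_\alpha]$ is not coinitial. Thus $\Phi_\alpha[Z\sm Q_\alpha]$ is coinitial and has no pseudo-intersection. Apply Lemma \ref{pairs} to $Z\sm Q_\alpha\sbst P_\alpha$. For $Z_0$ take $R=\PN^2$. For $Z_1$ and $Z_2$ take
$$R=\{(x,x'):x\cap x'\cap a_\alpha\text{ is infinite}\},$$
which includes $Z^2$ because any two members of $Z$ almost contain $a_\beta$ for some $\beta\ge\alpha$. The lemma shows that a pair with incomparable $\Phi_\alpha$-values was added at stage $\alpha$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}]
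One setting contains $\Split(\Omega,\Gamma)$, and by \eqref{cancel2} exactly one other contains $\Split(\Omega,\Tau)$. Among the remaining settings, one is empty. The others contain $\Split(\Tau,\Tau)$ and one of the five possible combinations of $\Split(\Lambda,\Lambda)$, $\Split(\Omega,\Omega)$, and $\Split(\Omega,\Lambda)$, with or without $\Split(\Tau,\Gamma)$. Table \ref{settings} lists all thirteen. We check that they are realized as indicated.

\begin{table}[ht]
\begin{tabular}{l|ccccccc}
 & $\Omega,\Gamma$ & $\Omega,\Tau$ & $\Lambda,\Lambda$ & $\Omega,\Omega$ & $\Omega,\Lambda$ & $\Tau,\Gamma$ & $\Tau,\Tau$\\ \hline
$\N$ & \yes&\yes&\yes&\yes&\yes&\yes&\yes\\
$Y$ & \no&\yes&\yes&\yes&\yes&\no&\yes\\
$Z_0$ & \no&\no&\yes&\yes&\yes&\yes&\yes\\
$Z_0\oplus Y$ & \no&\no&\yes&\yes&\yes&\no&\yes\\
$Z_1$ & \no&\no&\yes&\no&\yes&\yes&\yes\\
$Z_1\oplus Y$ & \no&\no&\yes&\no&\yes&\no&\yes\\
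$\roth$ & \no&\no&\no&\yes&\yes&\yes&\yes\\
$\roth\oplus Y$ & \no&\no&\no&\yes&\yes&\no&\yes\\
$\roth\oplus Z_1$ & \no&\no&\no&\no&\yes&\yes&\yes\\
$\roth\oplus Z_1\oplus Y$ & \no&\no&\no&\no&\yes&\no&\yes\\
$Z_2$ & \no&\no&\no&\no&\no&\yes&\yes\\
$Z_2\oplus Y$ & \no&\no&\no&\no&\no&\no&\yes\\
a reaping chain & \no&\no&\no&\no&\no&\no&\no
\end{tabular}
\medskip
\caption{The symbol $\bullet$ means that the Borel version of the splitting property holds, and $\circ$ that the clopen version fails.}\label{settings}
\end{table}

\emph{The positive entries.} Countable sets satisfy $\Split(\BO,\BG)$. The set $Y$ satisfies $\Split(\BO,\BT)$ by Theorems \ref{chain} and \ref{mainA}.

When $\add(\M)=\fc$, the $\fc$-Luzin sets satisfy $\sone(\B,\B)$ \cite{CBC}. This property is preserved by finite unions, and implies $\Split(\BL,\BL)$ (see \cite[proof of Theorem 5.7]{split}). Hence $Z_0$, $Z_1$, $Z_0\oplus Y$, and $Z_1\oplus Y$ satisfy $\Split(\BL,\BL)$.

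The property $\Split(\BO,\BO)$ holds for $Z_0\oplus Y$ by Proposition \ref{three}, and for $\roth\oplus Y$ by Theorem \ref{chain}(4). It passes to their summands. The sets $Z_0,Z_1,Z_2$, and $\roth$ satisfy $\Split(\BT,\BG)$. All other positive entries follow from Figure \ref{diagram} and Lemma \ref{known}(2).

\emph{The negative entries.} By Lemma \ref{dictionary}, applied to the identity map, $Y$ fails $\Split(\CT,\CG)$, $Z_1$ fails $\Split(\CO,\CO)$, and $Z_2$ fails $\Split(\CO,\CL)$. A reaping chain fails $\Split(\CT,\CT)$, and one is obtained from $\fp=\fc$ by deciding the subsets of $\N$ one at a time. Each of these failures passes to sums. Every space $\roth\oplus X$, with $X$ possibly empty, fails $\Split(\CL,\CL)$, as witnessed by the sets $\{x\in\roth:n\in x\}\cup X$.

Finally, suppose that $Z_0$ satisfies $\Split(\CO,\CT)$. By \eqref{cancel2}, it satisfies $\Split(\CO,\CG)$. Apply Lemma \ref{intervals} to the identity map, and take a pseudo-intersection $e$ of the sets $\{i:x\cap J_i\ne\emptyset\}$, $x\in Z_0$. Every member of $Z_0$ meets $J_i$ for almost all $i\in e$. Thus $Z_0$ is meager, a contradiction. So $Z_0$ and $Z_0\oplus Y$ fail $\Split(\CO,\CT)$. All other negative entries follow from Figure \ref{diagram}.
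\end{proof}

\part{Preservation of properties}

\section{Unions}

In \cite[Theorem 6.2]{split} it is shown, assuming $\add(\M)=\fc$, that $\Split(\Omega,\Omega)$ is not preserved by finite unions. We remove the hypothesis. The tools are Bernstein-type sets, and will be used again in the next section.

Let $K$ be a copy of the Cantor space. Two tuples of points of $K$ are \emph{disjoint} if no point occurs in both. The following is a standard perfect set argument.

\begin{lem}\label{dichotomy}
Let $R\sbst K^k$ be analytic. Either some countable set contains an entry of every member of $R$, or $R$ has $\fc$ pairwise disjoint members.
\end{lem}

\begin{proof}
Call a set of tuples \emph{small} if the first alternative holds for it. Small sets form a $\sigma$-ideal. Assume that $R$ is not small, and let $f\colon\N^\N\to R$ be a continuous surjection. Remove from $\N^\N$ all open sets with small image, and let $P$ be the nonempty closed remainder.

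A nonempty open subset of $P$ has an image that is not small, so it has two points whose images are disjoint tuples. By continuity, it has two nonempty open subsets $O_0,O_1$ such that each member of $f[O_0]$ is disjoint from each member of $f[O_1]$. Iterate this in a Cantor scheme.
\end{proof}

Let $I$ be a finite set. The \emph{support} of a subset of $K\x I$ is its projection to $K$. A family $\cR$ of finite subsets of $K\x I$ is \emph{Borel} if, for each $k$, the $k$-tuples that enumerate members of $\cR$ form a Borel set.

\begin{lem}\label{hull}
Let $X\sbst K\x I$, and let $\cR$ be a Borel family of finite sets, none of which is included in $X$. Assume that for no finite $F\sbst X$ and no $k$ are there $\fc$ sets $G$ of size $k$, with pairwise disjoint supports, such that $F\cup G\in\cR$. Then some Borel set $X'\supseteq X$ includes no member of $\cR$.
\end{lem}

\begin{proof}
For each finite $F\sbst X$, Lemma \ref{dichotomy}, applied for all $k$, gives a countable set $C_F\sbst K$ that meets the support of every finite $G$ with $F\cup G\in\cR$. Closing off, find a countable $C\sbst K$ such that $C_F\sbst C$ for all finite $F\sbst X\cap(C\x I)$. Put
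$$X'=\bigl(X\cap(C\x I)\bigr)\cup\bigl((K\sm C)\x I\bigr).$$
A finite subset of $X'$ has the form $F\cup G$, where $F\sbst X\cap(C\x I)$ and the support of $G$ misses $C\supseteq C_F$. Thus it is not in $\cR$.
\end{proof}

Call $L\sbst K$ \emph{saturated} if, for each $k$, the set $L^k$ meets every Borel subset of $K^k$ that has $\fc$ pairwise disjoint members. Supersets of saturated sets are saturated. The usual Bernstein recursion partitions $K$ into two saturated sets.

\begin{cor}\label{saturated}
Saturated sets satisfy $\Split(\BO,\BO)$ and $\Split(\BT,\BG)$.
\end{cor}

\begin{proof}
Let $L$ be saturated and $\Phi\colon K\to\PN$ Borel, and suppose that $\Phi[L]$ is centered (respectively, a chain). Let $\cR$ consist of the finite sets whose image is not centered (respectively, not a chain). By saturation, Lemma \ref{hull} applies, with $I$ a singleton. So $L$ lies in a Borel set whose image is centered (respectively, a chain). Apply Lemma \ref{analytic} (respectively, Lemma \ref{known}(3)).
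\end{proof}

\begin{thm}\label{unions}
There are sets of reals $L_0$ and $L_1$, both satisfying $\Split(\BO,\BO)$ and $\Split(\BT,\BG)$, such that $L_0\oplus L_1$ does not satisfy $\Split(\CO,\CO)$.
\end{thm}

\begin{proof}
Let $K=\PN$, and let $t\mapsto A_t$ be a continuous map from $K$ to $\PN$ such that $(A_t)_{t\in K}$ is an independent family. For example, identify $\N$ with $\{(n,\sigma):\sigma\sbst P(n)\}$ and take $A_t=\{(n,\sigma):t\cap n\in\sigma\}$. Partition $K$ into saturated sets $T_0,T_1$. Let $U$ be a nonprincipal ultrafilter containing $A_t$ for $t\in T_0$ and $\N\sm A_t$ for $t\in T_1$. Define
$$\Phi(t,0)=A_t\cup t,\qquad\Phi(t,1)=(\N\sm A_t)\cup t,\qquad L_i=\{t:\Phi(t,i)\in U\}.$$
Then $L_i\supseteq T_i$ is saturated, and $\Phi$ maps $L_0\oplus L_1$ continuously into $U$. Each $t\in U$ belongs to both $L_0$ and $L_1$, and $\Phi(t,0)\cap\Phi(t,1)=t$. So the image generates $U$.
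\end{proof}

By Lemma \ref{known}(2), this gives in ZFC a set that satisfies $\Split(\Omega,\Lambda)$ and $\Split(\Tau,\Gamma)$ but not $\Split(\Omega,\Omega)$.

\section{Finite powers and products}

As in earlier examples on products \cite{GM,coc2}, we place the given set on a diagonal. The difficulty is to keep $\Split(\BO,\BO)$ for the sum of the two factors. By Theorem \ref{unions}, it is not enough that both be saturated.

\begin{proof}[Proof of Theorem \ref{mainC}]
Let $\emptyset\ne Z\sbst\PN$. Put $K=\PN\x\PN$ and $W=\PN\x Z$. A \emph{defect} of a set $G\sbst K\x\{0,1\}$ is a point $t\in K\sm W$ such that both $(t,0)$ and $(t,1)$ are in $G$.

We construct increasing sets $S_\alpha\sbst K$ and $X_\alpha\sbst S_\alpha\x\{0,1\}$, for $\alpha<\fc$. They start empty, and we take unions at limit stages. At stage $\alpha$ we \emph{use} finitely many points of $K\sm S_\alpha$ and put them in $S_{\alpha+1}$. We add to $X_\alpha$ only points that lie over the points used at this stage, and we never create a defect. Each stage carries out one of the following $\fc$ tasks, and each task of type (c) is listed cofinally often.
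\begin{enumerate}
\item[(a)] For $z\in Z$: use a point $t\in\PN\x\{z\}$, and add $(t,0)$ and $(t,1)$.
\item[(b)] For $i\in\{0,1\}$ and a Borel set $R\sbst K^k$ with $\fc$ pairwise disjoint members: use the entries $t$ of a member of $R$ that avoids $S_\alpha$, and add the points $(t,i)$.
\item[(c)] For a Borel map $\Phi\colon K\x\{0,1\}\to\PN$: consider the finite sets $G$, with support disjoint from $S_\alpha$, such that $\Phi[X_\alpha\cup G]$ is not centered. If there are none, do nothing. Otherwise choose one with the least number of defects, and use its support. Add $G$ if it has no defects, and add nothing if it has some.
\end{enumerate}
Let $X=\bigcup_{\alpha<\fc}X_\alpha$ and $L_i=\{t:(t,i)\in X\}$, so that $X=L_0\oplus L_1$. By (b), $L_0$ and $L_1$ are saturated. Thus $X$ satisfies $\Split(\BT,\BG)$, by Corollary \ref{saturated} and Lemma \ref{known}(2).

To prove $\Split(\BO,\BO)$, let $\Phi$ be Borel with $\Phi[X]$ centered. Suppose first that a set $G$ was chosen at some stage $\alpha$ devoted to $\Phi$. As $\Phi[X]$ is centered, $G$ has a defect $t$, and nothing was added at that stage. For $i=0,1$, let $G_i=G\sm\{(t,1-i)\}$.

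A finite set $F\sbst X\sm X_\alpha$ has no defects, and its support misses both $S_\alpha$ and the support of $G$. Therefore $G_i\cup F$ has fewer defects than $G$. By minimality, $\Phi[X_\alpha\cup G_i\cup F]$ is centered. It follows that both sets $\bigcap\Phi[G_i]$ are positive for $\Phi[X]$. Their intersection $\bigcap\Phi[G]$ is not positive, so $\Phi[X]$ does not generate an ultrafilter.

Suppose now that no set was ever chosen for $\Phi$. Let $\cR$ be the family of finite sets whose $\Phi$-image is not centered. Given a finite $F\sbst X$, take a stage $\alpha$ devoted to $\Phi$ with $F\sbst X_\alpha$. The set $S_\alpha$ has cardinality less than $\fc$, and meets the support of every finite $G$ with $F\cup G\in\cR$. By Lemma \ref{hull}, $X$ lies in a Borel set with centered image. By Lemma \ref{analytic}, $\Phi[X]$ does not generate an ultrafilter.

Finally, $X$ has no defects, so $L_0\cap L_1\sbst W$. By (a), the projection to the second coordinate maps $L_0\cap L_1$ onto $Z$. The set $L_0\cap L_1$ is homeomorphic to the closed subset
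$$\{((t,0),(t,1)):t\in L_0\cap L_1\}$$
of $X^2$. Nonempty closed subsets of zero-dimensional separable metrizable spaces are retracts \cite[7.3]{Kechris}. Hence $Z$ is a continuous image of $X^2$.
\end{proof}

\begin{cor}\label{powers}
In each of the three cases:
\begin{enumerate}
\item None of $\Split(\Omega,\Omega)$, $\Split(\Omega,\Lambda)$, and $\Split(\Tau,\Gamma)$ is preserved by squares.
\item $\Split(\Tau,\Tau)$ is preserved by squares of zero-dimensional sets if, and only if, there are no simple $P$-points.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Theorem \ref{mainC} and Lemma \ref{known}(1), where $Z$ is a nonprincipal ultrafilter, a chain with no pseudo-intersection, or a reaping chain. If there is no reaping chain, then all sets of reals satisfy $\Split(\BT,\BT)$.
\end{proof}

This proves Conjecture 8.7 of \cite{split}. It also shows that the converse of \cite[Theorem 8.9]{split} is false: $\Split(\Omega,\Omega)$ for $X$ does not give $\Split(\Omega,\Lambda)$ for $X^2$. The remaining property in \cite[Problem 8.8]{split} is $\Split(\Omega,\Tau)$.

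\begin{thm}\label{square}
For a zero-dimensional set of reals $X$, the square $X^2$ satisfies $\Split(\Omega,\Tau)$ if, and only if, $X$ satisfies $\binom{\Omega}{\Gamma}$. Moreover, if $X^2$ satisfies $\binom{\CO}{\CT}$, then $X$ satisfies $\binom{\Omega}{\Gamma}$.
\end{thm}

\begin{proof}
The property $\binom{\Omega}{\Gamma}$ is preserved by finite powers \cite{coc2}, so it suffices to prove the last assertion. For zero-dimensional sets, $\binom{\Omega}{\Gamma}=\binom{\CO}{\CG}$ \cite{Reclaw}. Let $\Phi\colon X\to\PN$ be continuous with centered image. Fix $x_0\in X$, and define
$$\Psi(x,x')=\Phi(x_0)\sm\bigl(\Phi(x)\mathbin{\triangle}\Phi(x')\bigr).$$
This map is continuous. Its image is centered, since $\Psi(x,x')$ includes $\Phi(x_0)\cap\Phi(x)\cap\Phi(x')$. Choose $S\sbst\Phi(x_0)$ such that the restriction of $\Psi[X^2]$ to $S$ is a chain.

As $\Psi(x_0,x)\cap S=\Phi(x)\cap S$, the sets $\Phi(x)\cap S$ form a chain. Suppose that $a,b,c$ are members of it that decrease strictly modulo finite sets. Then $a\mathbin{\triangle}b$ and $b\mathbin{\triangle}c$ are infinite, almost disjoint subsets of $S$. Their complements in $S$ are incomparable members of the restriction of $\Psi[X^2]$, a contradiction. Thus the chain has a $\as$-least member, which is a pseudo-intersection of $\Phi[X]$.
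\end{proof}

\begin{cor}
$\Split(\Omega,\Tau)$ is preserved by finite powers if, and only if, it coincides with $\binom{\Omega}{\Gamma}$. If $\fp=\fc$, then it is not preserved by squares in any of the three cases.
\end{cor}

\begin{proof}
Sets satisfying $\Split(\Omega,\Tau)$ are zero-dimensional, as we saw in Section 2. Apply Theorem \ref{square}, and for the second assertion use the set $Y$ of Theorem \ref{chain}.
\end{proof}

\section{Hereditarity}

For completeness, we note that Problem 7.5 of \cite{split} is answered by Lemma \ref{known}(3).

\begin{prop}
None of $\Split(\BO,\BO)$, $\Split(\BO,\BL)$, and $\Split(\BT,\BG)$ is hereditary. The property $\Split(\BT,\BT)$ is hereditary if, and only if, there are no simple $P$-points.
\end{prop}

\begin{proof}
The space $\PN$ has all four properties. It includes a nonprincipal ultrafilter, a chain with no pseudo-intersection, and every reaping chain. Apply Lemma \ref{dictionary}.
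\end{proof}

\section{Summary of open problems}

The list of provable relations among the seven properties is now complete in each of the three cases. Some hypothesis is necessary in Theorem \ref{mainB}, since the empty setting occurs only if there is a simple $P$-point, and consistently there is none (see \cite[Theorem 5.1]{split}). We do not claim that $\fp=\fc$ is the weakest such hypothesis, and we have not determined which individual settings occur in ZFC.

\begin{prob}
Is there, in ZFC, a set of reals satisfying:
\begin{enumerate}
\item $\Split(\Lambda,\Lambda)$ but not $\Split(\Omega,\Omega)$?
\item $\Split(\Tau,\Gamma)$ but not $\Split(\Omega,\Lambda)$?
\item $\Split(\Tau,\Tau)$ but not $\Split(\Tau,\Gamma)$?
\end{enumerate}
\end{prob}

Our examples do not distinguish open covers from clopen ones.

\begin{prob}
Apart from $\Split(\Omega,\Gamma)$, which of the seven properties are equivalent to their clopen versions for zero-dimensional sets of reals?
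\end{prob}

Of the problems posed in \cite{split}, the only one not treated here is Problem 6.8, on the additivity of $\Split(\Lambda,\Lambda)$.

\end{document}
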